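\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\card}{\operatorname{card}}

\title{A short proof that deconstructible classes of modules are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mazari-Armida and Trlifaj that deconstructible classes of modules are stable with respect to embeddings, RD-embeddings and pure embeddings. Every type over a module $A$ is realized in a sum $A+T$ with $T$ small, and such a sum is determined by a small set of linear relations. The proof is self-contained and uses no independence relation, no Hill Lemma and no elementary submodels. The same construction shows that these classes are tame even when amalgamation fails.
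\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{AMS 2020 Subject Classification: Primary 03C48, 16E30. Secondary 03C45, 03C60.}}

\section{Introduction}

Complete first-order theories of modules are stable, by work of Fisher and of Baur \cite{Baur}. Mazari-Armida asked whether the same holds for every abstract elementary class of modules with pure embeddings \cite[2.12]{Maz}. In general it does not \cite{PS}, but Mazari-Armida and Trlifaj obtained a positive answer for deconstructible classes, which need not be abstract elementary classes or have amalgamation \cite[3.18]{MT}. The purpose of this paper is to give a short proof of their theorem:

\medskip
\textbf{Theorem \ref{st}.} \textit{Let $\kappa\geq\card(R)+\aleph_0$, let $\md$ be a $\kappa^+$-deconstructible class of $R$-modules, and let $\M$ be the class of all embeddings, of all RD-embeddings, or of all pure embeddings. Then $(\md,\leq_\M)$ is stable in every infinite cardinal $\lambda$ with $\lambda^\kappa=\lambda$.}
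\medskip

Given $A\leq_\M B$ in $\md$ and $b\in B$, we close $\{b\}$ off to a submodule $T$ of size at most $\kappa$ such that $A+T\in\md$ and $A+T\leq_\M B$. To filter $A+T$, we use a filtration of $B$ below $T$ and a filtration of $A$ above $T$, so the two filtrations need not be related. The type of $b$ over $A$ is then determined by the kernel of a surjection $A\oplus R^{(\kappa)}\to A+T$. This kernel has at most $\kappa$ elements, so there are at most $\lambda^\kappa$ types.

The proof in \cite{MT} adapts the independence relation of \cite{LRV}. It establishes transitivity, symmetry, invariance, monotonicity and weak forms of existence and uniqueness, obtains local character from the Hill Lemma, and then transfers these properties to types. Two later approaches reach further classes. Cox \cite[1.1]{Cox26} deduces stability from a reflection property, assumed at two cardinals, for stationary classes of elementary submodels of the set-theoretic universe. Deconstructible classes have this property by his earlier theorem \cite[1.1]{Cox22}. Beard and Mazari-Armida \cite{BM} combine Cox's method with independence relations and deduce stability from a local character condition.\footnote{Our account of \cite{Cox26} rests on its introduction and opening sections, and that of \cite{BM} on its abstract and excerpts. We cannot exclude overlap with their remaining parts.} The proof given here needs none of this machinery and quotes no outside result. It consists of one exact sequence, one closing-off argument and one count.

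The ingredients have precedents. Closing a submodule under the layers of a filtration goes back to Hill \cite{Hill}, and Lemma \ref{layers} is an elementary substitute for the part of the Hill Lemma \cite[7.10]{GT} that is needed here. For traces of elementary submodels its conclusion is contained in \cite[1.1]{Cox22}. The sum $A+T$ is the pushout of $A$ and $T$ over $A\cap T$. Such pushouts are used in \cite{LRV}, \cite{MT} and \cite{Cox26}, and the statement of Lemma \ref{key} can be extracted from \cite[2.7, 3.7, 3.16]{MT}. Our contribution is a direct proof of that statement, together with the observation that it gives stability by itself, through the familiar device of describing a module by generators and relations.

Section 2 recalls the definitions. Section 3.1 contains the whole proof of Theorem \ref{st}. Section 3.2, which is not needed for that proof, shows that $(\md,\leq_\M)$ is always $\kappa$-tame. This was proved under amalgamation in \cite[3.24]{MT}, where the general case is left as a question.

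\section{Preliminaries and basic results}

\subsection{Main framework}
Modules are right modules over an associative unital ring $R$, and $\|A\|$ is the cardinality of $A$. For a class of modules $\mc$, a \emph{$\mc$-filtration} of $M$ is an increasing chain of submodules $(M_\alpha\mid\alpha\leq\sigma)$, with unions at limit ordinals, such that $M_0=0$, $M_\sigma=M$, and each \emph{layer} $M_{\alpha+1}/M_\alpha$ is isomorphic to a member of $\mc$.

\begin{defin}
A class $\md$ is \emph{$\kappa^+$-deconstructible} if it consists of exactly the modules having a $\mc$-filtration, where $\mc$ is the class of $\leq\kappa$-presented modules in $\md$.
\end{defin}

\begin{hypothesis}\label{hyp}
From now on $\kappa\geq\card(R)+\aleph_0$, the class $\md$ is $\kappa^+$-deconstructible, $\mc$ is as above, and $\M$ is the class of all embeddings, of all RD-embeddings, or of all pure embeddings.
\end{hypothesis}

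Note that $0\in\mc$ and that the members of $\mc$ have cardinality at most $\kappa$. Also, $\md$ is closed under extensions: if $N$ and $M/N$ have $\mc$-filtrations, then the first, followed by the preimage of the second, is a $\mc$-filtration of $M$.

We write $N\leq_\M M$ if $N$ is a submodule of $M$ and the inclusion lies in $\M$. The three choices of $\M$ can be handled together. Let $\Sigma$ be, respectively, the empty set, the set of $1\times1$ matrices over $R$, or the set of all finite matrices over $R$. Then $|\Sigma|\leq\kappa$. By definition, a submodule $N$ of $M$ satisfies $N\leq_\M M$ exactly when the following holds:
\begin{quote}
if $H\in\Sigma$, $\bar y$ is a tuple from $M$, and $\bar yH$ lies in $N$, then $\bar yH=\bar zH$ for some tuple $\bar z$ from $N$.
\end{quote}
Here tuples are row vectors of the appropriate length, and a tuple \emph{lies in} $N$ if its entries do.

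\subsection{Stability}
Put $\D=(\md,\leq_\M)$. A \emph{$\D$-embedding} is a map in $\M$ between members of $\md$. We use Galois types as defined in \cite[2.15]{MT}, following Shelah.

\begin{defin}
Consider triples $(b,A,N)$, where $N\in\md$, $A$ is a submodule of $N$, and $b\in N$. Two triples $(b_1,A,N_1)$ and $(b_2,A,N_2)$ are \emph{atomically related} if there are $\D$-embeddings $f_i\colon N_i\to N$, fixing $A$ pointwise, with $f_1(b_1)=f_2(b_2)$. The \emph{type} $\gtp(b/A;N)$ is the class of $(b,A,N)$ under the transitive closure of this relation. For $A\in\md$, let
\[
\gS(A)=\{\gtp(b/A;B)\mid A\leq_\M B\in\md,\ b\in B\}.
\]
We say that $\D$ is \emph{stable in} an infinite cardinal $\lambda$ if $|\gS(A)|\leq\lambda$ for all $A\in\md$ with $\|A\|=\lambda$.
\end{defin}

Equivalently, equality of types is the equivalence relation generated by the identities
\begin{equation}\label{move}
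\gtp(b/A;N)=\gtp(f(b)/A;N'),\qquad f\colon N\to N'\text{ a $\D$-embedding fixing $A$ pointwise.}
\end{equation}

\section{Main results}

\subsection{Stability}
We begin with submodules that either miss or cover each layer of a filtration.

\begin{lemma}\label{layers}
Let $M$ and $T$ be submodules of some module, and let $(M_\alpha\mid\alpha\leq\sigma)$ be a $\mc$-filtration of $M$. Assume that for each $\alpha<\sigma$,
\[
T\cap M_{\alpha+1}\subseteq M_\alpha\qquad\text{or}\qquad M_{\alpha+1}\subseteq T+M_\alpha .
\]
Then $T\cap M\in\md$ and $(T+M)/T\in\md$.
\end{lemma}

\begin{proof}
By the modular law, the natural sequence
\[
0\longrightarrow\frac{T\cap M_{\alpha+1}}{T\cap M_\alpha}\longrightarrow\frac{M_{\alpha+1}}{M_\alpha}\longrightarrow\frac{T+M_{\alpha+1}}{T+M_\alpha}\longrightarrow0
\]
is exact. The assumption says that one of its outer terms is zero, so the other is isomorphic to the middle term. Hence the continuous chains $(T\cap M_\alpha\mid\alpha\leq\sigma)$ and $((T+M_\alpha)/T\mid\alpha\leq\sigma)$ are $\mc$-filtrations.
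\end{proof}

\begin{lemma}\label{key}
Assume $A,B\in\md$, $A\leq_\M B$ and $X\subseteq B$. Then $B$ has a submodule $T\supseteq X$ such that $\|T\|\leq|X|+\kappa$, $A+T\in\md$ and $A+T\leq_\M B$.
\end{lemma}

\begin{proof}
Fix $\mc$-filtrations $(A_\alpha\mid\alpha\leq\sigma)$ of $A$ and $(B_\beta\mid\beta\leq\tau)$ of $B$. Let $T=\bigcup_{k<\omega}T_k$, where $T_0$ is generated by $X$, and $T_{k+1}$ is generated by $T_k$ together with:
\begin{itemize}
\item[(a)] a set of coset representatives for $A_{\alpha+1}/A_\alpha$ whenever $T_k$ meets $A_{\alpha+1}\setminus A_\alpha$, and for $B_{\beta+1}/B_\beta$ whenever $T_k$ meets $B_{\beta+1}\setminus B_\beta$;
\item[(b)] the entries of one solution in $B$ of $\bar xH\equiv\bar t\pmod A$, for each $H\in\Sigma$ and each tuple $\bar t$ from $T_k$ for which there is such a solution.
\end{itemize}
An element of $T_k$ triggers (a) for at most one layer of each filtration, and both the layers and $\Sigma$ have size at most $\kappa$. So, by induction on $k$, $\|T\|\leq|X|+\kappa$.

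By (a), Lemma \ref{layers} applies to $T$ and either filtration. For $M=B$ it gives $T\in\md$, and for $M=A$ it gives $(A+T)/T\in\md$. Hence $A+T\in\md$.

Finally, let $H\in\Sigma$ and let $\bar y$ be a tuple from $B$ such that $\bar yH$ lies in $A+T$. Then $\bar yH\equiv\bar t\pmod A$ for some $\bar t$ from $T$. By (b), there is $\bar s$ from $T$ with $\bar sH\equiv\bar t\pmod A$, so $(\bar y-\bar s)H$ lies in $A$. As $A\leq_\M B$, we have $(\bar y-\bar s)H=\bar aH$ for some $\bar a$ from $A$. Thus $\bar yH=(\bar a+\bar s)H$, which shows that $A+T\leq_\M B$.
\end{proof}

It remains to count.

\begin{theorem}\label{st}
Assume Hypothesis \ref{hyp}. Then $|\gS(A)|\leq(\|A\|+\kappa)^\kappa$ for every $A\in\md$. In particular, $\D$ is stable in every infinite cardinal $\lambda$ with $\lambda^\kappa=\lambda$.
\end{theorem}

\begin{proof}
Let $F$ be the free module with basis $(e_i\mid i<\kappa)$, so $\|F\|\leq\kappa$. Given $p=\gtp(b/A;B)\in\gS(A)$, take $T$ from Lemma \ref{key} for $X=\{b\}$. Then $p=\gtp(b/A;A+T)$ by \eqref{move}. Choose an epimorphism $\pi\colon F\to T$ with $\pi(e_0)=b$, and consider the epimorphism
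\[
\varphi\colon A\oplus F\to A+T,\qquad \varphi(a,x)=a+\pi(x).
\]
Call $\ker\varphi$ a \emph{code} for $p$. Its elements have the form $(-\pi(x),x)$ with $x\in F$, so a code is a subset of $A\oplus F$ of size at most $\kappa$. There are at most $(\|A\|+\kappa)^\kappa$ such subsets.

Suppose that $p$ and $p'$ have a common code, say $\ker\varphi=\ker\varphi'$. Then $\varphi(z)\mapsto\varphi'(z)$ is a well-defined isomorphism $A+T\to A+T'$. It fixes $A$ pointwise (take $z=(a,0)$) and sends $b$ to $b'$ (take $z=(0,e_0)$). So $p=p'$ by \eqref{move}, and the bound follows.

If $\|A\|=\lambda=\lambda^\kappa$ is infinite, then $\kappa<\lambda$, and the bound equals $\lambda$.
\end{proof}

\begin{remark}
The case $A=0$ of Lemma \ref{key} is the L\"owenheim--Skolem--Tarski axiom for $\D$, with L\"owenheim--Skolem number at most $\kappa$. Since Theorem \ref{st} applies to $\lambda=2^\kappa$, the class $\D$ is \emph{stable} in the sense of \cite[2.18]{MT}.
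\end{remark}

The classes in the next corollary are deconstructible by \cite[Chapter 8]{GT}, so we recover the applications given in \cite{MT}.

\begin{cor}
For each choice of $\M$ and each $n\geq0$, the following classes are stable: the free modules, the torsion-free modules, the modules of projective dimension $\leq n$, the modules of flat dimension $\leq n$, and, if $R$ is right noetherian, the modules of injective dimension $\leq n$.
\end{cor}

\subsection{Tameness}
For a submodule $L$ of $A$, the restriction of $p=\gtp(b/A;B)$ to $L$ is $p\rest L=\gtp(b/L;B)$. Following \cite{GV}, $\D$ is \emph{$\kappa$-tame} if for each $A\in\md$, any two distinct types in $\gS(A)$ have distinct restrictions to some $L\in\md$ with $L\leq_\M A$ and $\|L\|\leq\kappa$.

\begin{theorem}\label{tame}
Assume Hypothesis \ref{hyp}. Then $\D$ is $\kappa$-tame.
\end{theorem}

\begin{proof}
Let $p_i=\gtp(b_i/A;B_i)\in\gS(A)$, for $i=1,2$, have the same restriction to every $L$ as above. Run the construction of Lemma \ref{key} in $B_1$ and $B_2$ simultaneously, starting from $\{b_1\}$ and $\{b_2\}$. At each step, add also the following generators to the current submodule of $B_i$:
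\begin{itemize}
\item[(c)] the elements of $A$ that belong to the current submodule on the other side;
\item[(d)] the entries of one solution in $B_i$ of $\bar xH=\bar t$, for each $H\in\Sigma$ and each $\bar t$ from the current submodule for which there is such a solution. If $\bar t$ lies in $A$, we take the solution in $A$, which is possible as $A\leq_\M B_i$.
\end{itemize}
Let $U_i\subseteq B_i$ be the resulting union. Then $\|U_i\|\leq\kappa$, and the proof of Lemma \ref{key} still gives $A+U_i\in\md$ and $A+U_i\leq_\M B_i$. By (c), $U_1\cap A=U_2\cap A$; call this module $L$. By (d), $U_i\leq_\M B_i$ and $L\leq_\M A$. By Lemma \ref{layers}, the modules $U_i$, $L$ and $A/L\cong(A+U_1)/U_1$ belong to $\md$. Therefore
\begin{equation}\label{overL}
\gtp(b_1/L;U_1)=p_1\rest L=p_2\rest L=\gtp(b_2/L;U_2).
\end{equation}

For $N\in\md$ containing $L$ as a submodule, put $N^+=(A\oplus N)/\{(l,-l)\mid l\in L\}$. Identify $A$ and $N$ with their images, so that $N^+=A+N$ and $A\cap N=L$. Since $N^+/N\cong A/L$, we have $N^+\in\md$.

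A $\D$-embedding $f\colon N\to N'$ fixing $L$ pointwise induces a monomorphism $f^+\colon N^+\to(N')^+$ fixing $A$ pointwise. We claim that $f^+$ is a $\D$-embedding. Identify $N$ with $f(N)$, and suppose that $(\bar a+\bar y)H$ lies in $A+N$, where $H\in\Sigma$, $\bar a$ is from $A$ and $\bar y$ is from $N'$. Then $\bar yH$ lies in $N'\cap(A+N)=L+N=N$. So $\bar yH=\bar zH$ for some $\bar z$ from $N$, and $(\bar a+\bar y)H=(\bar a+\bar z)H$. This proves the claim.

Thus $N\mapsto N^+$ turns each instance of \eqref{move} over $L$ into an instance over $A$. As \eqref{overL} results from finitely many such instances, $\gtp(b_1/A;U_1^+)=\gtp(b_2/A;U_2^+)$. Since $U_i\cap A=L$, there is an isomorphism $U_i^+\cong A+U_i$ fixing $A$ and $b_i$. Hence these two types are $p_1$ and $p_2$, and $p_1=p_2$.
\end{proof}

\end{document}
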